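\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thickness laws for electronic polarization in molecular crystal films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-consistent equations for charge redistribution in a crystalline film of $N$ molecular layers are reduced, without a continuum approximation, to a product of $2\times2$ transfer matrices. For any stable lattice, including triclinic ones, we obtain the polarization energy of an ion in every layer from its values in semi-infinite crystals, with a uniform error $O(N^{-2})$. At the free surface the thick-film limit is approached as $C/N$, the first term of a complete series in $1/N$. We give $C$ in closed form in terms of the bulk dielectric tensor and the layer spacing. Next to a metal the approach is as $N^{-3}$, and pillbox clusters of radius $R$ converge as $R^{-4}$; both coefficients are found. For pentacene on a metal, the surface law for an anion plus a cation is $0.336\,{\rm eV}/N$, little more than half the slope of the published cluster results. Combined with published values for thin films, it suggests a surface shift near $-0.17$ eV rather than $-0.23$ eV.
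\end{abstract}

\pacs{77.22.-d, 71.20.Rv, 73.61.Ph}
\maketitle

\section{Introduction}

Organic devices carry charge in films a few to a few tens of molecular layers thick. The transport levels in such a film contain the polarization energy $P$ of a molecular ion, which depends on the thickness and on the position of the ion. Tsiper and Soos developed a self-consistent theory of charge redistribution in non-overlapping molecules \cite{TS01} and applied it to films of PTCDA \cite{TSGK} and pentacene \cite{TS03} on a metal. Their pentacene results rest on two numerical extrapolations, first in the radius of a pillbox cluster and then in the number of layers $N$. In thick films they found that $P_++P_-$ is 227 meV below its bulk value at the free surface and 130 meV above it at the metal.

Later work added crystal fields \cite{Topham} and embedded $GW$ calculations \cite{Li}, while retaining extrapolation from clusters. The closest results on thickness are those of Amblard {\em et al.}\ for free-standing boron nitride \cite{Amblard22} and C$_{60}$ \cite{Amblard23}. In Ref.~\cite{Amblard22} they argued analytically for a $1/N$ law, obtained its coefficient from the computed energies, and observed that it hardly depends on the charged species. Continuum slabs have long been treated by image series \cite{Kumagai,Freysoldt,Cho}. The continuum self-energy diverges at the boundary, however, and the model provides no error estimate for an ion in the outermost layer. Lattice calculations show numerically that the image potential is recovered far from a single interface \cite{Zam}. The macroscopic limit has been proved for bulk crystals in a quantum mean-field model \cite{CL}.

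In this paper we derive the thickness dependence from the microscopic equations of Refs.~\cite{TS01,TS03}. The main results are the profile across the film, Eq.~(\ref{profile}); the surface law, Eq.~(\ref{surface}); the interface law, Eq.~(\ref{interface}); and the pillbox law, Eq.~(\ref{pillbox}). The $1/N$ coefficients coincide with those of the image series for an anisotropic slab. What we establish is that they are exact in the presence of local fields and of the ion's own polarizability, even in a boundary layer, and how large the remainder is. The $N^{-3}$ and $R^{-4}$ coefficients contain one microscopic dipole moment, which we identify.

Section II reduces the linear equations to transfer matrices. The four laws follow in Section III. Section IV applies them to pentacene, using published input only, and Section V discusses their scope.

\section{Reduction of linear equations}

The lattice vectors ${\bf a},{\bf b}$ lie in the $xy$ plane and span an area $\Omega$, and ${\bf c}$ has normal component $d$. Layer $j$ is layer 1 translated by $(j-1){\bf c}$. Layers may interpenetrate, and all atoms of layer 1 have $z>0$. A substrate of dielectric constant $\kappa_s\ge1$ fills $z<0$ and acts through images scaled by $b=(\kappa_s-1)/(\kappa_s+1)$. A metal has $\kappa_s=\infty$, and a free-standing film has $\kappa_s=1$. We compare the film, $1\le j\le N$, with three reference geometries:
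\begin{itemize}
\item[M:] layers $j\ge1$ on the substrate;
\item[S:] layers $j\le N$ without a substrate;
\item[B:] the bulk.
\end{itemize}
For one ion of either sign on a given molecule of layer $n$, the polarization energies are $P(n,N)$, $P^{\rm M}_n$, $P^{\rm S}_l$ and $P^{\rm B}$, where $l=N+1-n$.

Each atom carries a charge and a dipole. The induced moments $q$ and the generalized potentials $p$ obey \cite{TS03}
\begin{equation}
p=V(\rho^{(0)}+q),\qquad q=-\Pi p .
\label{sc}
\end{equation}
The matrix $V$ contains all intermolecular and image interactions. The response $\Pi$ is symmetric, has one block per molecule, and conserves molecular charge. Only the ion has a permanent distribution $\rho^{(0)}$, with total charge $\pm e$. Permanent multipoles of neutral molecules give a separate crystal-field shift \cite{Topham}, which we omit.

Write the response of the neutral crystal as $\Pi=FJF^T$, with $J$ diagonal and $J_{\alpha\alpha}=\pm1$. The columns of $F$ are neutral polarization modes of single molecules. We set $F=0$ on empty layers. A source $\sigma$ on the chosen molecule induces the moments $Fx$, where
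\begin{equation}
Ax=-F^TV\sigma,\qquad A=J+F^TVF .
\end{equation}
The potential returned to that molecule is $-\Gamma\sigma$, where the finite symmetric matrix $\Gamma$ is the on-site block of $-V+VFA^{-1}F^TV$.

Let the response of the ion exceed that of the neutral molecule by $\Delta\Pi$. Then Eq.~(\ref{sc}) gives
\begin{equation}
\sigma=\rho^{(0)}+\Delta\Pi\,\Gamma\sigma,\qquad P=\tfrac12\rho^{(0)}\cdot\Gamma\sigma .
\label{ion}
\end{equation}
The total charge of $\sigma$ is again $\pm e$. For two geometries with solutions $\sigma$ and $\sigma'$, the symmetry of $\Delta\Pi$ gives the exact relation
\begin{equation}
P'-P=\tfrac12\,\sigma'\cdot(\Gamma'-\Gamma)\sigma .
\label{diff}
\end{equation}

We make three assumptions.

(i) {\em Stability.} In geometry M, $x\cdot JAx\ge\delta\,x\cdot x$ for some $0<\delta\le1$ and all real $x$ of finite support. For $J=1$ this says that the energy has a stable minimum. It also admits the saddle points that arise in pentacene from negative corrections to atomic polarizabilities \cite{TS03}. Films and pillboxes inherit the inequality as diagonal blocks. The bulk inherits it when $x$ is translated away from the substrate, and S is a diagonal block of the bulk. Hence $\|A^{-1}\|\le1/\delta$ in every geometry.

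(ii) {\em Dielectric tensor.} Lattice-periodic states of the bulk have mean fields related by ${\bf D}=\kappa{\bf E}$, and the principal values of $\kappa$ exceed 1.

(iii) {\em Solvable ion.} The matrix $(1-\Delta\Pi\,\Gamma)^{-1}$ is bounded uniformly over the geometries considered. This is automatic if $\Delta\Pi=0$.

Throughout, $c>0$ and the constants in $O(\cdot)$ depend on the material and substrate but not on $N$ or $n$, unless $N$ or $n$ is stated to be fixed.

\subsection{Plane-wise sums and locality}

Replace each point charge by a smooth spherical distribution, and each dipole by its derivative. Take the spheres to be disjoint and above the substrate. By Newton's theorem, $V$ is then the full Coulomb interaction of these distributions minus the vacuum self-interaction of each molecule.

We use Bloch waves with in-plane wave vector ${\bf k}=k\hat{\bf n}$, where $\hat{\bf n}=(\cos\theta,\sin\theta,0)$. Fourier methods for bulk polarization energies go back to Bounds and Munn \cite{BM}. For plane-wise local fields at a surface, see Ref.~\cite{Lekner}. The on-site matrix is
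\begin{equation}
\Gamma=\Omega\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,\Gamma({\bf k}).
\label{bz}
\end{equation}
The Coulomb interaction at given ${\bf k}$ is a rapidly convergent sum over planar reciprocal vectors ${\bf g}$, with kernels
\begin{equation}
\frac{2\pi}{K}\left[e^{-K|z-z'|}-b\,e^{-K(z+z')}\right],\qquad K=|{\bf k}+{\bf g}| .
\label{kernel}
\end{equation}
The image term is absent in S and B. For ${\bf k}\ne0$ the matrix $A({\bf k})$ inherits (i), in the form ${\rm Re}\,x^\dagger JA({\bf k})x\ge\delta\,x^\dagger x$.

Call an operator {\em local} if its elements fall off as $e^{-\nu|z-z'|}$ for some $\nu>0$. We need two properties.

{\em Inverses.} A bounded inverse of a local matrix is local, by the Combes--Thomas argument \cite{CT}. Multiplying the elements by $e^{\gamma(z-z')}$ changes the matrix by $O(\gamma)$ in norm, so the inverse stays bounded and analytic for small complex $\gamma$. Its elements acquire the same factor. This is evident for imaginary $\gamma$ and follows for real $\gamma$ by analyticity.

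{\em Comparison.} Let $\|u\|_\gamma=\sup_z|u(z)|e^{-\gamma|z-\zeta|}$, with $2\gamma$ smaller than all the decay rates involved. Local operators are bounded in both $\|\cdot\|_\gamma$ and $\|\cdot\|_{2\gamma}$. Suppose two geometries coincide within a distance $\Delta$ of the plane $\zeta$. Corresponding local operators $L$ and $L'$ then satisfy
\begin{equation}
\|(L-L')u\|_{2\gamma}\le O(e^{-c\Delta})\,\|u\|_\gamma .
\label{compare}
\end{equation}
Near $\zeta$ their kernels differ only by exponentially small image terms, and far from $\zeta$ the change of weight supplies the small factor. Equation (\ref{compare}) passes to products. It also passes to inverses that are bounded in both norms, since $L^{-1}-L'^{-1}=L^{-1}(L'-L)L'^{-1}$.

For $k\ge k_0>0$, both $V({\bf k})$ and $A({\bf k})^{-1}$ are local. This part of the zone therefore contributes only $O(e^{-c\Delta})$ to a difference of two $\Gamma$'s, where $\Delta$ is measured from the ion. Power laws come entirely from $k<k_0$, and we may take $k_0$ as small as needed.

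\subsection{Transfer matrix for long waves}

Let $V_{\rm sr}$ be $V({\bf k})$ without its ${\bf g}=0$ term. It is local, and analytic near ${\bf k}=0$. Each mode $\alpha$ is neutral, so its density is minus the divergence of a smooth polarization field of compact support. For occupied layers on a substrate, this support can be taken in $z>0$. Let $m_\alpha(z)$ and $t_\alpha(z)$ be the ${\bf g}=0$ amplitudes per unit area of this field along $\hat{\bf z}$ and $\hat{\bf n}$. The planar charge amplitude is
\begin{equation}
\varrho=\varrho_\sigma-m'-ikt,\qquad m=\sum_\alpha x_\alpha m_\alpha,\qquad t=\sum_\alpha x_\alpha t_\alpha ,
\end{equation}
where $\varrho_\sigma$ comes from the source. The ${\bf g}=0$ potential obeys $\phi''-k^2\phi=-4\pi\varrho$. In terms of $\psi=k\phi$ and $D=-\phi'+4\pi m$, this becomes
\begin{equation}
\psi'=k(4\pi m-D),\qquad D'=-k(\psi+4\pi it)+4\pi\varrho_\sigma .
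\label{ode}
\end{equation}
Integration by parts gives the potential on mode $\alpha$ as $\Omega\int(m_\alpha^*\phi'+it_\alpha^*\psi)\,dz$. The mode equations are therefore
\begin{align}
(A_0x)_\alpha&=\Omega\int(m_\alpha^*D-it_\alpha^*\psi)\,dz-(F^TV_{\rm sr}\sigma)_\alpha ,\label{modes}\\
(A_0)_{\alpha\alpha'}&=(J+F^TV_{\rm sr}F)_{\alpha\alpha'}+4\pi\Omega\int m_\alpha^*m_{\alpha'}\,dz .
\end{align}
An asterisk is read as ${\bf k}\to-{\bf k}$, so that all coefficients continue analytically to complex $k$ at fixed $\theta$.

By Eq.~(\ref{kernel}), a single neutral mode produces $\psi$ and $D$ of order $k$ at any fixed $z$. Thus $A({\bf k})\to A_0(0)$ element by element, and $A_0(0)$ satisfies (i). It follows that $A_0$ has a local, analytic inverse for $|k|\le k_0$. Eliminating $x$, we find for $u=(\psi,D)$
\begin{equation}
u'=kHu+s .
\label{H}
\end{equation}
Here $H$ is a constant matrix plus a local kernel, and $s$ is exponentially localized at the ion. Both are analytic in $k$. The substrate imposes $D(0)=-\kappa_s\psi(0)$, which means $\psi(0)=0$ for a metal. We continue $u$ to $z<0$ by the vacuum equations.

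Equation (\ref{H}) is nonlocal, but for small $k$ its slowly growing solutions are fixed by their value on one plane. The idea comes from the theory of equations with small delays \cite{Driver}. Let $u_j=u(jd)$, and let $I_j$ denote integration from $jd$ to $z$. Its norm is at most $1/\gamma$ in $\|\cdot\|_\gamma$ centered at $\zeta=jd$. For small $k_0$, the operator $kI_jH$ is a contraction in both weighted norms. The physical solution has finite norm, so
\begin{equation}
u=(1-kI_jH)^{-1}(u_j+I_js).
\label{special}
\end{equation}
Evaluation on the next plane gives the exact recursion
\begin{equation}
u_{j+1}=T_ju_j+s_j,\qquad T_j=1+O(k),\qquad s_j=O(e^{-c|j-n|}),
\label{rec}
\end{equation}
with $2\times2$ matrices $T_j$ analytic in $k$. By Eq.~(\ref{compare}), $T_j$ differs from its bulk value $T$ by $O(ke^{-c\Delta})$ at a depth $\Delta$ inside the crystal. Outside, it approaches the vacuum value in the same way.

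The first-order term of $T$ is $k$ times the integral over one period of $H$ acting on a constant $u$, with $H$ taken at $k=0$. For constant $u$, Eq.~(\ref{modes}) describes the periodic state with $E_n=-i\psi$ and $D_z=D$. By Eq.~(\ref{ode}), the mean of $Hu$ is then $(-E_z,-iD_n)$. Assumption (ii) gives
\begin{equation}
T=1-\frac{kd}{\kappa_{zz}}\begin{pmatrix}i\kappa_{nz}&1\\ \epsilon^2&i\kappa_{nz}\end{pmatrix}+O(k^2),
\qquad
\epsilon(\theta)^2=\kappa_{zz}\kappa_{nn}-\kappa_{nz}^2>1 .
\label{T}
\end{equation}
The eigenvalues of $(T-1)/k$ are distinct at $k=0$. Hence $T$ has analytic eigenvectors $\chi_1=(1,\epsilon)+O(k)$ and $\chi_2=(1,-\epsilon)+O(k)$. For small $k>0$ they decay and grow upward, respectively. The ratio of their eigenvalues is
\begin{equation}
\lambda=\exp\left[-\frac{2\epsilon d}{\kappa_{zz}}\,k\,\omega(k)\right],
\label{lambda}
\end{equation}
where $\omega$ is analytic, $\omega(0)=1$, and ${\rm Re}\,\omega\ge\frac12$ for $|k|\le k_0$.

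\subsection{Reflection at the boundaries}

To continue the bulk waves to the boundaries, define $Y_j$ by $Y_{j+1}T=T_jY_j$, with $Y=1$ at the middle plane of the film. In M and S we send this reference plane infinitely deep into the crystal. Moving it by one layer, at a depth of $i$ layers, changes $Y_j$ by $O(ke^{-ci}e^{O(k)i})$. For small $k_0$ these changes sum geometrically. Therefore $Y_j=1+O(k)$ uniformly for $0\le j\le N$, and $Y_j$ is analytic. In the film it agrees with its value in the nearer semi-infinite geometry to $O(e^{-cN})$. In M and S it tends to 1 exponentially with depth.

The substrate condition selects one direction at $j=0$, which we write as $Y_0(\chi_2+B^-\chi_1)$. Decay in the upper vacuum selects a direction $(1,1)+O(k)$ at $j=N$. This follows from the same construction with the vacuum matrix in place of $T$. We write that direction as $Y_N(\chi_1+B^+\chi_2)$. The coefficients $B^\pm(k)$ are analytic and equal their values in M or S to $O(e^{-cN})$. At $k=0$,
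\begin{equation}
B^-(0)=\beta_s\equiv\frac{\epsilon-\kappa_s}{\epsilon+\kappa_s},\qquad
B^+(0)=\beta\equiv\frac{\epsilon-1}{\epsilon+1}.
\end{equation}
On the plane $n$ we use the basis $f_i=Y_n\chi_i$. There the two selected directions are $f_2+w^-f_1$ and $f_1+w^+f_2$, with
\begin{equation}
w^-=B^-\lambda^n,\qquad w^+=B^+\lambda^{N-n}.
\label{w}
\end{equation}
Geometry M has $w^+=0$, geometry S has $w^-=0$, and both vanish in the bulk.

Next, propagate each term $s_j$ of Eq.~(\ref{rec}) to the plane $n$. The sum converges exponentially, and we call it $a_1f_1-a_2f_2$. Below and above the source, the solution tends to homogeneous solutions. Their values on the plane $n$ differ by this sum, so they can be written as $v_1f_1+(v_2+a_2)f_2$ and $(v_1+a_1)f_1+v_2f_2$. The boundary conditions become
\begin{equation}
v_1=w^-(v_2+a_2),\qquad v_2=w^+(v_1+a_1).
\label{v}
\end{equation}

A test distribution $\sigma'$ on the molecule of the ion feels the potential $\Omega\int\varrho_{\sigma'}^*\phi\,dz+\sigma'\cdot V_{\rm sr}(\sigma+Fx)$. By Eq.~(\ref{special}), $k$ times this potential is an affine function of $u_n$ with analytic coefficients. Let $h_i$ be its value for the homogeneous solution $u_n=f_i$. Solving Eq.~(\ref{v}) gives
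\begin{equation}
k\,\sigma'\cdot\Gamma({\bf k})\sigma=c_0-\frac{h_1w^-(a_2+w^+a_1)+h_2w^+(a_1+w^-a_2)}{1-w^-w^+}.
\label{master}
\end{equation}
The coefficients $c_0$, $h_i$ and $a_i$ are analytic in $k$ and uniformly bounded. They depend on a boundary at distance $\Delta$ from the ion only through terms $O(e^{-c\Delta})$. The denominator is bounded away from zero for $0\le k\le k_0$, since $|\beta\beta_s|<1$.

At $k=0$ the field $\psi$ is constant and $D$ jumps by $4\pi Q/\Omega$ across the source. Here $Q$ and $Q'$ denote the total charges of $\sigma$ and $\sigma'$. Consequently
\begin{equation}
h_1(0)=h_2(0)=Q',\qquad a_1(0)=a_2(0)=\frac{2\pi Q}{\Omega\epsilon}.
\label{zero}
\end{equation}
All molecular detail has dropped out of these values, which is why the leading laws are universal.

\section{Polarization in thick films}

Let $\langle\cdot\rangle$ denote the average over $\theta$. We subtract Eq.~(\ref{master}) for the nearer semi-infinite geometry and use Eq.~(\ref{bz}). Up to errors $O(e^{-cN})$, this gives
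\begin{align}
\sigma'\cdot(\Gamma-\Gamma^{\rm S})\sigma&=-\frac{\Omega}{2\pi}\left\langle\int_0^{k_0}\!dk\,
\frac{w^-(h_1+w^+h_2)(a_2+w^+a_1)}{1-w^-w^+}\right\rangle,&&n\ge N/2,\label{dS}\\
\sigma'\cdot(\Gamma-\Gamma^{\rm M})\sigma&=-\frac{\Omega}{2\pi}\left\langle\int_0^{k_0}\!dk\,
\frac{w^+(h_2+w^-h_1)(a_1+w^-a_2)}{1-w^-w^+}\right\rangle,&&n\le N/2.\label{dM}
\end{align}
The $h_i$ and $a_i$ are those of the reference geometry, and $B^\pm$ are those of S and M. The thickness now enters only through powers of $\lambda$.

To expand the integrals, put $\xi=n/N$ and $y=2\epsilon Ndk/\kappa_{zz}$. Then $w^-=B^-e^{-\xi y\omega}$ and $w^+=B^+e^{-(1-\xi)y\omega}$. In both equations the prefactor $w^\mp$ is $O(e^{-y/4})$. At fixed $y$, the $i$th derivative of either integrand with respect to $k$ is thus $O[(1+y)^ie^{-y/4}]$, uniformly in $n$. Taylor's formula in $k=\kappa_{zz}y/2\epsilon Nd$ can therefore be integrated term by term to any order. Extending the $y$ integral to infinity costs an exponentially small error.

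\subsection{Profile across the film}

At lowest order we use Eq.~(\ref{zero}) and set
\begin{equation}
w^-_0=\beta_se^{-\xi y},\qquad w^+_0=\beta e^{-(1-\xi)y},\qquad E_0=\frac{e^2\kappa_{zz}}{4d}.
\end{equation}
The two self-consistent distributions in Eq.~(\ref{diff}) are bounded by (iii), and $QQ'=e^2$ exactly. For $n\ge N/2$ we obtain
\begin{equation}
P(n,N)-P^{\rm S}_l=-\frac{E_0}{N}\left\langle\frac1{\epsilon^2}\int_0^\infty dy\,
\frac{w_0^-(1+w_0^+)^2}{1-w_0^-w_0^+}\right\rangle+O(N^{-2}).
\label{lead}
\end{equation}
For $n\le N/2$ the same formula holds with $P^{\rm M}_n$ in place of $P^{\rm S}_l$ and with $w_0^\pm$ interchanged.

Comparing M or S with the bulk leaves only the single reflection $-h_1w^-a_2$ or $-h_2w^+a_1$ in Eq.~(\ref{master}). The same expansion gives the image tails
\begin{equation}
P^{\rm M}_n-P^{\rm B}=-\frac{E_0}{n}\left\langle\frac{\beta_s}{\epsilon^2}\right\rangle+O(n^{-2}),\qquad
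P^{\rm S}_l-P^{\rm B}=-\frac{E_0}{l}\left\langle\frac{\beta}{\epsilon^2}\right\rangle+O(l^{-2}).
\label{tails}
\end{equation}
For $n\ge N/2$, the first tail equals Eq.~(\ref{lead}) with its integrand replaced by $w_0^-$, up to $O(N^{-2})$. The case $n\le N/2$ is symmetric. Subtracting, we obtain one formula that holds uniformly for $1\le n\le N$:
\begin{align}
P(n,N)&=P^{\rm M}_n+P^{\rm S}_{N+1-n}-P^{\rm B}+\frac{\Phi(n/N)}{N}+O(N^{-2}),\label{profile}\\
\Phi(\xi)&=-E_0\left\langle\frac1{\epsilon^2}\int_0^\infty dy\,
\frac{w_0^-w_0^+(2+w_0^-+w_0^+)}{1-w_0^-w_0^+}\right\rangle .\nonumber
\end{align}
The shifts due to the two boundaries add, apart from a term fixed by $\kappa$, $\kappa_s$ and $d$.

\subsection{Surface polarization}

Now fix $l$, for example $l=1$. In Eq.~(\ref{dS}), $w^+=B^+\lambda^{l-1}$ is an analytic function of $k$ that does not depend on $N$, and $w^-=B^-\lambda^{1-l}e^{-y\omega}$. The Taylor coefficients are then independent of $N$, so $\Gamma$ has a complete asymptotic series in $1/N$. The same is true of $P$, which by Eq.~(\ref{ion}) and (iii) is a rational function of $\Gamma$ regular at $\Gamma^{\rm S}$.

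The leading term is Eq.~(\ref{lead}) at $\xi=1$. The integral there equals $-(1+\beta)^2\beta^{-1}\ln(1-\beta\beta_s)$, and $(1+\beta)^2/\beta=4\epsilon^2/(\epsilon^2-1)$. Thus
\begin{equation}
P(N+1-l,N)\sim P^{\rm S}_l+\frac CN+\frac{C_2}{N^2}+\cdots,\qquad
C=\frac{e^2\kappa_{zz}}{d}\left\langle\frac1{\epsilon^2-1}
\ln\frac{2\epsilon(1+\kappa_s)}{(1+\epsilon)(\epsilon+\kappa_s)}\right\rangle .
\label{surface}
\end{equation}
No logarithms of $N$ occur at any order.

The coefficient $C$ is the same for anions and cations, for inequivalent molecules, and for every $l$. It is also independent of the gap between film and substrate. These details first enter $C_2$. For a metal the logarithm is $\ln[2\epsilon/(1+\epsilon)]>0$, and for a free-standing film it is $\ln[4\epsilon/(1+\epsilon)^2]<0$. The two sequences approach their common limit from opposite sides.

\subsection{Metal--organic interface}

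For fixed $n$, Eq.~(\ref{dM}) likewise gives a complete series. On a metal $\beta_s=-1$, and both factors $h_2+w^-h_1$ and $a_1+w^-a_2$ vanish at $k=0$. We need their slopes.

Over a metal the kernel (\ref{kernel}) for ${\bf g}=0$ tends to $4\pi\min(z,z')$ as $k\to0$. Hence $V(0)$ is finite and $A(0)=A_0(0)$. Let $Z$ be the vector that returns the normal dipole moment of a distribution, measured from the metal plane. Define
\begin{equation}
\mu(\sigma)=Z\cdot\left[1-FA(0)^{-1}F^TV(0)\right]\sigma .
\label{mu}
\end{equation}
This is the dipole per cell of a periodic sheet of sources $\sigma$ together with the moments they induce. The induced moments decay exponentially above the sheet, so the sum converges in geometry M.

Consider first the homogeneous solution $f_2+w^-f_1$, which has $\psi(0)=0$ for all $k$. At $k=0$ it has $\psi=0$ and $D=-2\epsilon$ everywhere. The function $\phi=\psi/k$ is therefore analytic in $k$, and at $k=0$ it describes the crystal in a uniform applied field $D$. In that state $x=DA(0)^{-1}F^TZ$. The potential on $\sigma'$ is $\sigma'\cdot[-DZ+V(0)Fx]$, which equals $-D\mu(\sigma')$ because $V(0)$ and $A(0)$ are symmetric. Hence
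\begin{equation}
h_2+w^-h_1=2\epsilon\mu(\sigma')k+O(k^2).
\end{equation}

Second, Eq.~(\ref{v}) with $w^+=0$ shows that $a_1+w^-a_2$ is the amplitude of the outgoing wave above the source in geometry M. On the plane $j>n$, the solution equals this wave plus a remainder that is analytic in $k$ and $O(e^{-c(j-n)})$. The $\psi$ component of the remainder vanishes at $k=0$, so by Cauchy's estimate it is $O(ke^{-c(j-n)})$. The slope of the amplitude is thus $\phi(+\infty)$ in the $k=0$ problem with $\phi(0)=0$ and $D(+\infty)=0$. This is the potential step $4\pi\mu(\sigma)/\Omega$ across a dipole layer, so
\begin{equation}
a_1+w^-a_2=\frac{4\pi}{\Omega}\mu(\sigma)k+O(k^2).
\end{equation}

Equation (\ref{dM}) now reduces at leading order to
\begin{equation}
-4\mu(\sigma')\mu(\sigma)\left\langle\epsilon\left(\frac{\kappa_{zz}}{2\epsilon Nd}\right)^3
\int_0^\infty dy\,\frac{y^2\beta e^{-y}}{1+\beta e^{-y}}\right\rangle .
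\end{equation}
The integral is $2|{\rm Li}_3(-\beta)|$, where ${\rm Li}_3(x)=\sum_{i\ge1}x^i/i^3$. The self-consistent distributions of the film and of M differ by $O(N^{-3})$, so Eq.~(\ref{diff}) gives
\begin{equation}
P(n,N)=P^{\rm M}_n-\frac{\mu^2}{2}\left(\frac{\kappa_{zz}}{Nd}\right)^3
\left\langle\frac{|{\rm Li}_3(-\beta)|}{\epsilon^2}\right\rangle+O(N^{-4}).
\label{interface}
\end{equation}
Here $\mu$ is evaluated for the self-consistent ion in geometry M. The $1/N$ and $1/N^2$ terms are absent, which explains why interface values saturate after very few layers.

\subsection{Convergence of pillbox clusters}

Finally, fix a film of $N$ layers on a metal. Let $P_R$ be the energy when only molecules within a lateral distance $R$ of the ion may polarize. We treat the $N$ layers as one two-dimensional unit cell, with lattice vectors ${\bf r}$.

The ${\bf g}=0$ kernel is entire in $k$ and equals $4\pi\min(z,z')-4\pi kzz'+O(k^2)$. Near the origin, therefore, $V({\bf k})=V_1({\bf k})+kV_2({\bf k})$, with $V_1$ and $V_2$ analytic in the components of ${\bf k}$ and $V_2(0)=-4\pi ZZ^T/\Omega$. Elsewhere in the zone $V$ is smooth. This form is preserved by products and inverses. It therefore holds for $A({\bf k})$ and for $x({\bf k})=-A^{-1}F^TV\sigma$. Differentiation shows that the coefficient of $k$ in $x$ is $(4\pi/\Omega)\mu(\sigma)A(0)^{-1}F^TZ$ at the origin, with $\mu$ now computed for the film.

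The two-dimensional Fourier transform of $k$ is $-1/2\pi r^3$, and higher singular terms decay faster. Hence the real-space blocks $A_{\bf r}$ are $O(r^{-3})$ and summable, and
\begin{equation}
x({\bf r})=-\frac{2\mu(\sigma)}{r^3}A(0)^{-1}F^TZ+O(r^{-4}).
\label{far}
\end{equation}

Let the subscripts $i$ and $o$ label molecules inside and outside the pillbox. Block elimination gives
\begin{equation}
\sigma'\cdot(\Gamma-\Gamma_R)\sigma=x_o'\cdot\left(A_{oo}-A_{oi}A_{ii}^{-1}A_{io}\right)x_o ,
\end{equation}
where $x$ and $x'$ solve the infinite film for $\sigma$ and $\sigma'$. By Eq.~(\ref{far}), $\|x_o\|=O(R^{-2})$.

In $A_{io}x_o$, a block $A_{\bf r}$ with fixed ${\bf r}$ connects only $O(R)$ cells at the rim and contributes $O(R^{-5/2})$ to the norm. Every block contributes at most $\|A_{\bf r}\|\,\|x_o\|$. Dominated convergence then gives $\|A_{io}x_o\|=o(R^{-2})$. Since $\|A_{ii}^{-1}\|\le1/\delta$, the second term is $o(R^{-4})$.

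In the first term, we insert Eq.~(\ref{far}) for each fixed block and use $\sum_{r>R}r^{-6}\simeq\pi/2\Omega R^4$. The blocks are summed by dominated convergence again, with $\sum_{\bf r}A_{\bf r}=A(0)$. Equation (\ref{diff}) yields
\begin{equation}
P-P_R=\frac{\pi\alpha_N\mu^2}{R^4}+o(R^{-4}),\qquad
\alpha_N=\frac1\Omega\,Z\cdot FA(0)^{-1}F^TZ .
\label{pillbox}
\end{equation}
Here $\alpha_N$ is the normal polarizability of the film per unit area.

A pillbox has $M_l\propto R^2$ molecules per layer. Its error on a metal is thus of order $M_l^{-2}$, in contrast to the $R^{-2}$ law for free-standing layers \cite{Amblard22}. A plot against $1/M_l$, as used in Ref.~\cite{TS03}, reaches its intercept with zero slope.

\section{Polarization in pentacene films}

Reference \cite{TS03} gives the principal values $5.336$, $3.211$ and $2.413$ of $\kappa$, their axes, and $d=14.502$ \AA. In the frame of the $ab$ plane these yield
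\begin{equation}
\kappa_{zz}=4.872,\qquad \epsilon^2=14.34+2.105\cos2(\theta-\theta_0),\qquad E_0=1.209\ {\rm eV},
\end{equation}
where the orientation $\theta_0$ drops out of all averages. The anisotropy is small enough for a four-point trapezoid rule in $2\theta$. For the surface law on a metal, the values at $\epsilon^2=12.23$, $14.34$ and $16.44$ give
\begin{equation}
\left\langle\frac{\ln[2\epsilon/(1+\epsilon)]}{\epsilon^2-1}\right\rangle
\simeq\tfrac14(0.03933+2\times0.03440+0.03061)=0.0347 ,
\end{equation}
so that $C=0.168$ eV per ion. Table \ref{coef} collects the coefficients for $P_++P_-$. None of them is fitted.

\begin{table}[h]
\caption{Leading terms of $P_++P_-$ for pentacene, in eV. In the last line, $\ell^2$ is the mean of $(\mu/e)^2$ for the two ions, in \AA$^2$.}
\label{coef}
\begin{tabular}{lcr}
\hline\hline
Quantity & Equation & Leading term\\
\hline
Surface of a film on metal, minus thick-film value & (\ref{surface}) & $+0.336/N$\\
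Surface of a free-standing film, minus thick-film value & (\ref{surface}) & $-0.301/N$\\
Layer $n$ above the metal in a thick film, minus bulk & (\ref{tails}) & $+0.171/n$\\
Layer $l$ below the surface of a thick film, minus bulk & (\ref{tails}) & $-0.099/l$\\
Metal interface, minus thick-film value & (\ref{interface}) & $-0.0209\,\ell^2/N^3$\\
\hline\hline
\end{tabular}
\end{table}

The published surface shifts for $N=5$, $10$ and $\infty$ are $-108$, $-166$ and $-227$ meV \cite{TS03}. Their successive slopes against $1/N$ are 580 and 610 meV. Under assumptions (i)--(iii), the limiting slope of the same model is 336 meV, so the published line cannot be its asymptote.

The rest of this section is an estimate, not a proof. To second order, Eq.~(\ref{surface}) for the two ions can be written as a constant plus $336\,{\rm meV}/(N+N_0)$, with one microscopic offset $N_0$. The published values at $N=2$ and $5$ give $N_0=0.63$. Table \ref{data} lists the thick-film limit that each entry then implies.

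\begin{table}[h]
\caption{Analysis of Table III of Ref.~\cite{TS03}. Energies are in meV for $P_++P_-$, and surface shifts are relative to the bulk. The interface deficit is the thick-film interface value minus its value for $N$ layers.}
\label{data}
\begin{tabular}{rccccc}
\hline\hline
$N$ & Surface shift & $336/(N+0.63)$ & Implied limit & Interface deficit & $N^3\times$ deficit\\
\hline
1 & $6$ & 206 & $-200$ & 124 & 124\\
2 & $-40$ & 128 & $-168$ & 17 & 136\\
3 & $-71$ & 93 & $-164$ & 5 & 135\\
5 & $-108$ & 60 & $-168$ & 1 & 125\\
10 & $-166$ & 32 & $-198$ & 0 & ---\\
\hline\hline
\end{tabular}
\end{table}

The $N=3$ entry was not used in the fit and agrees with it to 4 meV. The monolayer lies outside the range of a large-$N$ expansion. The $N=10$ entry is 30 meV too low. Its largest pillbox had 2806 molecules, which corresponds to $R\simeq46$ \AA\ in a film 145 \AA\ thick. The dipolar field behind Eq.~(\ref{pillbox}) sets in only at radii beyond the thickness, so incomplete lateral convergence is the likely cause.

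We therefore estimate the thick-film surface shift as $-0.17$ eV, or 8\% of the bulk value of 2.01 eV. Taking the $N=10$ entry at face value would give $-0.20$ eV. Both are smaller in magnitude than the published $-0.227$ eV.

The last column of Table \ref{data} is nearly constant, as Eq.~(\ref{interface}) predicts for large $N$. Such close agreement at small $N$ is probably in part accidental, and the last two entries have only one significant figure behind them. The rapid decay supports the published interface limit of 130 meV.

\section{Discussion}

The results separate what must be computed from what is fixed by the dielectric tensor. The energies $P^{\rm B}$, $P^{\rm S}_l$ and $P^{\rm M}_n$ depend on molecular structure and still require a microscopic calculation. Their leading dependence on thickness and depth does not. At order $1/N$ the distant boundary sees only the total charge of the ion, and Eq.~(\ref{diff}) shows that the polarizability of the ion cannot change this. This accounts for the near universality observed in Ref.~\cite{Amblard22}. It also means that the poorly determined ionic polarizabilities of Ref.~\cite{TS03} have no effect on $C$.

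The laws are directly useful for extrapolation. Subtracting $C/N$ from the surface energy of a single laterally converged film reduces the thickness error to $O(N^{-2})$. Two thicknesses, $N$ and $2N$, then remove $C_2$ and leave $O(N^{-3})$. Moreover, $T$, $B^\pm$, $h_i$ and $a_i$ can all be extracted from the film itself with exponentially small error. Equations (\ref{dS}) and (\ref{dM}) thus determine the semi-infinite limits from one $N$-layer film to $O(e^{-cN})$.

The derivation uses only that each molecule has finitely many neutral response modes. It covers polarizable points and submolecules as well as charge redistribution. It does not include intermolecular overlap, structural relaxation, permanent multipoles or field penetration into the metal. We have assumed, and not verified, conditions (i) and (iii) for the pentacene parameters. The constants in the error terms have not been evaluated, which is why the revised surface shift remains an estimate. A Brillouin-zone calculation for a few thicknesses would test it without any lateral truncation.

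In summary, the self-consistent polarization equations of a stable crystalline film reduce exactly, at long wavelengths, to a two-component transfer problem. On a metal, the polarization energy converges as $1/N$ at the free surface, as $1/N^3$ at the interface, and as $1/R^4$ in the pillbox radius, each with an explicit coefficient. For pentacene the surface coefficient of $P_++P_-$ is 0.336 eV.

\end{document}
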